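\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eub}{\underline{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
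\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Positive scalar curvature bordism\\ for arbitrary groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every countable group $\Gamma$ we bound the rank of $\Pos^{\spin}_n(B\Gamma)$ from below by the homology of the centralizers of its torsion elements. Xie, Yu and Zeidler obtained this bound when the Baum--Connes assembly map is rationally injective; we need no hypothesis. In particular, $\Pos^{\spin}_{4k+2}(B(G\times\Z))$ is infinite for $k\ge1$ whenever $G$ has a torsion element which is not conjugate to its inverse, as Piazza, Schick and Zenobi proved for finite $G$. The main step shows that a proper cocompact spin $\Gamma$-manifold with invariant positive scalar curvature represents zero in $KO^\Gamma_*(\Eub\Gamma)$. For free actions this is a recent theorem of Ma, Wang, Xie, Yu and Zhu.
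\end{abstract}

\section{Introduction}

Bordism and concordance classes of metrics of positive scalar curvature on spin manifolds with fundamental group $\Gamma$ are recorded in Stolz's exact sequence (see \cite[Proposition 1.27]{PS14})
\begin{equation}\label{eq:stolz}
\cdots\to\Omega^{\spin}_{n+1}(B\Gamma)\to R^{\spin}_{n+1}(B\Gamma)\xrightarrow{\partial}\Pos^{\spin}_n(B\Gamma)\to\Omega^{\spin}_n(B\Gamma)\to\cdots
\end{equation}
A cycle for $\Pos^{\spin}_n(B\Gamma)$ is a closed spin $n$-manifold over $B\Gamma$ with a metric of positive scalar curvature. It is zero if it bounds a manifold $W$ with the same structure. A cycle for $R^{\spin}_{n+1}(B\Gamma)$ is a compact spin $(n+1)$-manifold $V$ over $B\Gamma$ with positive scalar curvature on $\partial V$. It is zero if $\partial V$ bounds such a $W$ for which $V\cup -W$ is null-bordant over $B\Gamma$. Metrics are products near boundaries, and all groups are countable.

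We look for lower bounds on the ranks of these groups which hold for every $\Gamma$. Our starting point is the following result of Piazza, Schick and Zenobi \cite{PSZ}, which extends work of Kazaras, Ruberman and Saveliev \cite{KRS}.

\begin{theorem}\label{thm:PSZ}
Let $k\ge1$. Suppose that $n=4k$ and $G$ is a finitely presented group with torsion, or that $n=4k+2$ and $G$ is a finite group in which some element is not conjugate to its inverse. Then $\Pos^{\spin}_n(B(G\times\Z))$ has an element of infinite order in the image of $\partial$. Its multiples have connected representatives with fundamental group $G\times\Z$.
\end{theorem}

We extend this to all groups, all dimensions and all conjugacy classes at once. Let $\cF$ be the space of finitely supported complex functions on the set of elements of finite order of $\Gamma$, with the conjugation action. It splits as $\cF=\C\delta_1\oplus\cF^+\oplus\cF^-$, where $\cF^\pm$ consists of the functions with $f(1)=0$ and $f(\gamma^{-1})=\pm f(\gamma)$. Put
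\[
h_n(\Gamma)=\sum_{k\ge1}\Big(\dim H_{n+1-4k}(\Gamma;\cF^+)+\dim H_{n-1-4k}(\Gamma;\cF^-)\Big).
\]

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any group and $n\ge3$.
\begin{enumerate}
\item The image of $\partial$ in $\Pos^{\spin}_n(B\Gamma)$ has rank at least $h_n(\Gamma)$.
\item $R^{\spin}_{n+1}(B\Gamma)$ has rank at least $h_n(\Gamma)+\sum_{k\ge1}\dim H_{n+1-4k}(\Gamma;\C)$.
\end{enumerate}
If $\Gamma$ is finitely presented and $n\ge4$, the classes in the first statement have connected representatives whose reference map is an isomorphism on $\pi_1$.
\end{theorem}

Write $(\gamma)$ for a conjugacy class. Let $r_+(G)$ be the number of sets $\{(\gamma),(\gamma^{-1})\}$ with $1\ne\gamma\in G$ of finite order, and let $r_-(G)$ count those with $(\gamma)\ne(\gamma^{-1})$. Then $r_\pm(G)=\dim H_0(G;\cF^\pm)$, and $H_0(G;\cF^\pm)$ is a summand of $H_1(G\times\Z;\cF^\pm)$. So Theorem \ref{thm:main} gives the following.

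\begin{corollary}\label{cor:main}
Let $G$ be any group and $k\ge1$. Then
\begin{itemize}
\item $\Pos^{\spin}_{4k-1}(BG)$ and $\Pos^{\spin}_{4k}(B(G\times\Z))$ have rank at least $r_+(G)$;
\item $\Pos^{\spin}_{4k+1}(BG)$ and $\Pos^{\spin}_{4k+2}(B(G\times\Z))$ have rank at least $r_-(G)$.
\end{itemize}
\end{corollary}

For finite groups, bounds of this kind go back to Botvinnik and Gilkey \cite{BG}. For an arbitrary group with torsion, the $L^2$-$\rho$-invariant gives rank one in dimension $4k-1$ \cite{PS07}. Weinberger and Yu \cite{WY} counted orders of torsion elements, under an embeddability hypothesis on the group. The two inequalities of Theorem \ref{thm:main} were proved by Xie, Yu and Zeidler \cite[Corollaries 1.2 and 1.4]{XYZ}, following B\'arcenas and Zeidler \cite{BZ}, under the assumption that the Baum--Connes assembly map of $\Gamma$ is rationally injective. For the reduced group $C^*$-algebra, a counterexample to this assumption is now given in \cite{OA2}.

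We use the cycles of \cite{XYZ}, but detect them without any group $C^*$-algebra. By a \emph{proper spin $\Gamma$-manifold} we mean a spin manifold $X$ without boundary, with a proper cocompact action of $\Gamma$ that is lifted to the spin structure. Its Dirac operator defines a bordism invariant $[X]\in KO^\Gamma_{\dim X}(\Eub\Gamma)$, where $\Eub\Gamma$ is the universal space for proper actions.

\begin{theorem}\label{thm:vanish}
Let $\Gamma$ be any group and $X$ a proper spin $\Gamma$-manifold of dimension $n$. If $X$ has an invariant metric of positive scalar curvature, then $[X]=0$ in $KO^\Gamma_n(\Eub\Gamma)$.
\end{theorem}

For the universal cover of a closed manifold, this is due to Ma, Wang, Xie, Yu and Zhu \cite[Theorem 1.3]{MWXYZ}. The class of a free manifold comes from $B\Gamma$, so its Chern character has no component in the groups counted by $h_n(\Gamma)$. For the first part of Theorem \ref{thm:main} it is therefore essential to allow fixed points.

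The analytic input, Proposition \ref{prop:stretch}, is not new. It is a version of the deformation theorem of OpenAI \cite{OA1}, which is formulated for weighted scalar curvature in \cite[Section 4]{MWXYZ}. The repeated passes, the telescoping of inverse metrics and the logarithmic dependence on the number of functions all appear in \cite{OA1}. We give a complete proof because we need a deformation that commutes with isometries having fixed points. Both papers also use a parameter space, an idea of Connes, Gromov and Moscovici \cite{CGM}. What we add is the treatment of non-free actions in Section \ref{sec:index}, with no bound on the orders of the finite subgroups of $\Gamma$, and the application to bordism in Section \ref{sec:bordism}.

\section{Enlarging the metric}\label{sec:stretch}

Let $(X,g_0)$ be a Riemannian $n$-manifold without boundary with a proper cocompact isometric action of $\Gamma$. It is complete and has bounded geometry. We write $C_b^\infty$ for the Fr\'echet space of functions or tensors all of whose covariant derivatives are bounded. A metric $g$ is \emph{admissible} if $g\in C_b^\infty$ and $g\ge g_0$; it need not be invariant.

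We keep the density $m=\vol_{g_0}$ fixed. For admissible $g$, write $m=e^{-f}\vol_g$ and consider Perelman's weighted scalar curvature \cite{Pe}
\begin{equation}\label{eq:S}
S(g)=\scal_g+2\Delta f-|\nabla f|^2 .
\end{equation}
Thus $S(g_0)=\scal_{g_0}$. The symbol $\dv$ always denotes the divergence with respect to $m$, that is, $\dv V=\dv_gV-V(f)$.

\begin{proposition}\label{prop:stretch}
Let $N\ge1$ and $\kappa,\varepsilon>0$. To all functions $\psi_1,\dots,\psi_N\in C_b^\infty$ with $|d\psi_i|_{g_0}\le1$ one can assign an admissible metric $g$ and functions $w_1,\dots,w_N\in C_b^\infty$ such that
\[
S(g)\ge S(g_0)-\kappa,\qquad |dw_i|_g\le\varepsilon,\qquad
|w_i-\psi_i|\le40\sqrt{\frac{(n+1)(2+\log N)}{\kappa}} .
\]
The assignment is continuous in $C_b^\infty$ and commutes with $\Gamma$.
\end{proposition}

Note that the last bound does not depend on $\varepsilon$. We treat one function at a time. Put
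\[
p=2+\log N,\qquad \eta=e^{-p},\qquad \theta=1-1/p .
\]
Choose a smooth function $b$ on $[0,\infty)$ with $b=0$ on $[0,\frac1{16}]$, with $0\le b'\le4$, and with $b'=4$ on $[\frac14,\infty)$. Then $b(y)\ge4y-1$, so $a(y)=\eta^2y+b(y)$ satisfies
\begin{equation}\label{eq:a}
a'>0,\qquad 4y\le1+a(y),\qquad y\,a'(y)\le1+a(y).
\end{equation}
Given an admissible metric $g$ and $w\in C_b^\infty$, let $\sigma=|\nabla w|_g$ and $a=a(\sigma^2)$, and set
\[
s=\sqrt{\frac a{1+a}},\qquad \nu=\frac s\sigma\,\nabla w,\qquad \hat g=g+\frac a{\sigma^2}\,dw\otimes dw .
\]
Since $a(y)=\eta^2y$ near $0$, the quantities $s^2$, $\nu$ and $\hat g$ are smooth functions of $dw$. The metric $\hat g\ge g$ is admissible, and
\begin{equation}\label{eq:inverse}
\hat g^{-1}=g^{-1}-\nu\otimes\nu,\qquad |dw|_{\hat g}^2=\frac{\sigma^2}{1+a}\le\frac14 .
\end{equation}

\begin{lemma}\label{lem:curv}
Where $dw\ne0$, put $u=\nabla w/\sigma$. Then
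\[
S(\hat g)\ge S(g)+(\dv\nu)^2+2\nu(\dv\nu)+u(s)^2 .
\]
\end{lemma}

\begin{proof}
Let $h$, $\II$ and $H$ be the metric, second fundamental form and mean curvature of the level sets of $w$. The standard formulas for this foliation are
\begin{align*}
\scal_g&=\scal_h-|\II|^2-H^2-2u(H)-2\sigma\Delta_h(\sigma^{-1}),\\
\Delta f&=\Delta_hf-\langle d\log\sigma,df\rangle_h+u(u(f))+H\,u(f).
\end{align*}
Let $S_h$ be the expression \eqref{eq:S} on the level sets, formed with $h$ and the density $m/|dw|=e^{-f}\sigma^{-1}\vol_h$. Write $E(V)=(\dv V)^2+2V(\dv V)$. As $\dv u=H-u(f)$, the two formulas combine to
\begin{equation}\label{eq:fol}
S(g)=S_h-|\II|^2-E(u)-|d\log\sigma|_h^2 .
\end{equation}

Put $c=(1+a)^{-1/2}$, so that $c^2+s^2=1$. Passing to $\hat g$ changes neither $h$ nor $m/|dw|$, and it replaces $u,\II,\sigma$ by $cu,c\,\II,c\sigma$. So the first term of \eqref{eq:fol} is unchanged and the second does not decrease. Neither does the last, because by \eqref{eq:a}
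\[
\frac{d\log(c\sigma)}{d\log\sigma}=1-\frac{\sigma^2a'}{1+a}\in[0,1].
\]
Hence $S(\hat g)-S(g)\ge E(u)-E(cu)$. Writing a dot for the derivative along $u$, we have
\[
E(cu)=c^2E(u)+4c\dot c\,\dv u+\dot c^2+2c\ddot c ,
\]
and likewise for $s$. Add the two identities and use $c^2+s^2=1$. This gives $E(u)-E(cu)=E(su)+\dot c^2+\dot s^2$, and $su=\nu$.
\end{proof}

Now fix $\delta>0$, let $r=\pi\sqrt{p/2}\,/\delta$, and define
\[
\beta(z)=\delta\sqrt{2p}\,\tan\frac{\delta z}{\sqrt{2p}}\quad(|z|<r),\qquad \rho=(s^2+\eta^2)^{\theta/2}.
\]
Since $s<1$ and $\eta^{-1/p}=e$, we have
\begin{equation}\label{eq:rho}
\beta'=\delta^2+\frac{\beta^2}{2p},\qquad \max(s,\eta)\le\rho\le e(s+\eta),\qquad 0\le s\frac{d\rho}{ds}\le\theta\rho .
\end{equation}

\begin{lemma}\label{lem:pde}
Let $g$ be admissible and let $\psi\in C_b^\infty$ satisfy $|d\psi|_g\le1$. There is a unique $w\in C_b^\infty$ with $\sup|w-\psi|<r$ and
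\begin{equation}\label{eq:pde}
\dv\nu=\beta(w-\psi)\,\rho .
\end{equation}
It depends continuously on $(g,\psi)$.
\end{lemma}

\begin{proof}
The left side is $\cA^{ij}\nabla_i\nabla_jw-\nu(f)$, where $\cA=\partial\nu/\partial(\nabla w)$ is symmetric with eigenvalues $ds/d\sigma$ and $s/\sigma$. These are positive, also at $\sigma=0$. So the equation is uniformly elliptic wherever the gradient is bounded. The derivative of the right side with respect to the value of $w$ is $\beta'\rho\ge\delta^2\eta$.

We use Omori's maximum principle \cite{Om}: for $v\in C_b^\infty$ there is a sequence of points along which $v\to\sup v$, $dv\to0$ and $\nabla^2v\le o(1)$. Applied to the difference of two solutions, it gives $\delta^2\eta\sup(w_1-w_2)\le0$ unless this supremum is already nonpositive. This proves uniqueness.

Next we bound a solution $w$ a priori. Apply the principle to $\pm(w-\psi)$. Along the resulting sequences $dw-d\psi\to0$, and $\pm\nabla^2w\le\pm\nabla^2\psi+o(1)$. Hence $|\beta(w-\psi)|\le C/\eta$, where $C$ depends only on $a$ and on bounds for $\nabla^2\psi$ and $df$. So $w-\psi$ stays in a fixed compact subinterval of $(-r,r)$.

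Differentiating \eqref{eq:pde} along $\nabla w$ and commuting derivatives gives
\begin{align*}
\tfrac12\dv(\cA\nabla\sigma^2)={}&\cA^{ij}\,\nabla_i\nabla_kw\,\nabla_j\nabla^kw+(\Ric+\nabla^2f)(\nu,\nabla w)\\
&+\beta'\rho\,\big(\sigma^2-\langle\nabla\psi,\nabla w\rangle\big)+\beta\,\langle\nabla\rho,\nabla w\rangle .
\end{align*}
The first term on the right is nonnegative, and $\nabla\rho$ is a bounded multiple of $\nabla\sigma^2$. The principle applied to $\sigma^2$ therefore yields
\[
\sup\sigma\le1+\frac{\sup|\Ric+\nabla^2f|}{\delta^2\eta}.
\]
The interior H\"older gradient estimate \cite[Theorem 13.1]{GT} and Schauder estimates, applied on balls of a fixed radius, now bound all derivatives of $w$.

For existence, replace $\psi$ by $t\psi$ with $t\in[0,1]$. At $t=0$ the solution is $w=0$. The estimates are uniform in $t$, so the set of $t$ admitting a solution is closed by the Arzel\`a--Ascoli theorem. The linearized operator is uniformly elliptic with zeroth order coefficient at most $-\delta^2\eta$. It is therefore an isomorphism $C_b^{k+2,\alpha}\to C_b^{k,\alpha}$ of uniform H\"older spaces: solve on an exhaustion, and use the maximum principle and Schauder estimates. The implicit function theorem shows that the set of such $t$ is open. Together with uniqueness, it also gives continuous dependence.
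\end{proof}

\begin{lemma}\label{lem:loss}
For the solution of \eqref{eq:pde},
\[
S(\hat g)\ge S(g)-11\,\delta^2\big(\nu(\psi)^2+\eta^2\big).
\]
\end{lemma}

\begin{proof}
In the interior of $\{dw=0\}$ we have $\hat g=g$. By continuity it suffices to work where $dw\ne0$. Put $t=\nu(\psi)$, so that $|t|\le s\le\rho$, and note that $\nu(w)=s\sigma$. Lemma \ref{lem:curv}, \eqref{eq:pde} and \eqref{eq:rho} give
\begin{align*}
S(\hat g)-S(g)&\ge\beta^2\rho^2+2\beta'\rho\,(s\sigma-t)+2\beta s\frac{d\rho}{ds}\,u(s)+u(s)^2\\
&\ge(1-\theta^2)\beta^2\rho^2+\Big(2\delta^2+\frac{\beta^2}p\Big)\rho\,(s\sigma-t)\\
&\ge-2\delta^2\rho\,(t-s\sigma).
\end{align*}
The second step completes the square in $u(s)$. The third uses $1-\theta^2\ge1/p$ and $s\sigma-t\ge-\rho$.

If $s\le\eta$, then $\rho(t-s\sigma)\le2e\eta^2$. If $s>\eta$, then $\sigma>\frac14$, because $s\le\eta\sigma$ for $\sigma\le\frac14$. In that case
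\[
\rho(t-s\sigma)\le2e\,s\,(t-s/4)_+\le2e\,t^2 .
\]
Finally, $4e<11$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stretch}]
Suppose that $|d\psi_i|_g\le1$ for all $i$ and some admissible $g$. A \emph{pass} applies Lemma \ref{lem:pde} to $\psi_1,\dots,\psi_N$ in this order, each time replacing the current metric by the enlarged one. Let $\tilde g$ be the last metric and let $\nu_1,\dots,\nu_N$ be the vector fields used. The metrics increase, so \eqref{eq:inverse} gives $|dw_i|_{\tilde g}\le\frac12$ for all $i$. It also gives $\sum_i\nu_i\otimes\nu_i=g^{-1}-\tilde g^{-1}$. Taking the trace with respect to $g$, we find
\[
\sum_i\nu_i(\psi_i)^2\le\sum_i|\nu_i|_g^2\le n .
\]
As $N\eta^2\le1$, Lemma \ref{lem:loss} shows that $S(\tilde g)\ge S(g)-11(n+1)\delta^2$.

Before pass number $j=0,1,2,\dots$ the functions have gradient at most $2^{-j}$. Multiply them by $2^j$, perform a pass with $\delta=(2/3)^j\delta_0$, and divide by $2^j$ again. Stop when the gradient bound is at most $\varepsilon$. The total loss in $S$ is at most $20(n+1)\delta_0^2$, and each function moves by at most $4\pi\sqrt{p/2}\,/\delta_0$. The choice $\delta_0^2=\kappa/(20(n+1))$ gives the stated bounds. Every step is continuous, and by uniqueness it commutes with $\Gamma$.
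\end{proof}

\section{Higher index for proper actions}\label{sec:index}

We now prove Theorem \ref{thm:vanish}. Let $g_0$ be an invariant metric on $X$ with $\scal_{g_0}\ge2\kappa>0$. The argument has three steps.
\begin{enumerate}
\item We construct a proper $\Gamma$-complex $P$ and a family of enlarged metrics on $X$, parametrized by $P$ itself, for which $X$ maps to $P$ with arbitrarily small gradient.
\item We map $P$ to a proper $\Gamma$-manifold $Q$. By Kasparov duality, the image of the Dirac class in $Q$ is determined by a family index over $Q$.
\item We represent this index by invertible operators.
\end{enumerate}

\begin{proposition}\label{prop:family}
There are a locally finite simplicial complex $P$ with a proper cocompact action of $\Gamma$, and an equivariant map $F\colon X\to P$, with the following property. For every $\varepsilon>0$ there are admissible metrics $g_q$ and maps $F_q\colon X\to P$, for $q\in P$, such that
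\begin{enumerate}
\item $q\mapsto g_q\in C_b^\infty$ and $(q,x)\mapsto F_q(x)$ are continuous and equivariant;
\item $S(g_q)\ge\kappa$;
\item the barycentric coordinates of $F_q$ are smooth, with $g_q$-gradient at most $\varepsilon$;
\item $F_q(x)$ and $F(x)$ always lie in a common simplex.
\end{enumerate}
\end{proposition}

Proposition \ref{prop:stretch} treats its functions in a fixed order. At a parameter $q$ we can therefore only use functions which are individually invariant under the stabilizer of $q$. They cannot separate nearby points of an orbit of this stabilizer, so the vertices of $P$ will be cosets of finite subgroups. These cosets may be very large compared with the scale $R$ of the construction. The point is that the dimension of $P$ is nevertheless at most exponential in $R$.

\begin{proof}
Choose $0\le\varphi\in C_c^\infty(X)$ whose translates $\varphi_\gamma(x)=\varphi(\gamma^{-1}x)$ sum to $1$. The set $T=\{\gamma:\varphi\varphi_\gamma\not\equiv0\}$ is finite, symmetric and contains $1$. Let $d$ be the left invariant word metric of $T$, where the value $\infty$ is allowed. If $\varphi_\gamma(x)>0$ and $\varphi_{\gamma'}(x)>0$, then $d(\gamma,\gamma')\le1$. Put $\lambda=\max(2,|T|)$ and $\Lambda=1+\sup\sum_\gamma|d\varphi_\gamma|$, so that $|T^R|\le\lambda^R$. Fix an integer $R\ge4$ with
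\begin{equation}\label{eq:R}
40\Lambda\sqrt{\frac{(n+1)(2+5R\log\lambda)}{\kappa}}\le\frac R4 .
\end{equation}

\emph{The complex.} For a finite subgroup $H\le\Gamma$ and $a\in\Gamma$, let
\[
[a]_H=a\,\big\langle a^{-1}Ha\cap T^{2R}\big\rangle\subset Ha .
\]
This finite set is the class of $a$ under the equivalence relation generated by ``$a'\in Ha$ and $d(a,a')\le2R$''. We have $[a]_{\{1\}}=\{a\}$ and $\gamma[a]_H=[\gamma a]_{\gamma H\gamma^{-1}}$. The vertices of $P$ are the subsets $[a]_H$ of $\Gamma$. Its simplices are the nonempty subsets of the sets
\begin{equation}\label{eq:simplex}
\{[a]_H:\ a\in\gamma T^R,\ H\in\mathcal H\},
\end{equation}
where $\gamma\in\Gamma$ and $\mathcal H$ is a family of finite subgroups totally ordered by inclusion.

Each $a$ lies in only finitely many vertices, since $T^{2R}$ has finitely many subsets. The vertices are finite nonempty subsets of $\Gamma$. Hence $P$ is locally finite, and the action is proper and cocompact. For fixed $a$, the sets $a^{-1}Ha\cap T^{2R}$ with $H\in\mathcal H$ form a chain of nonempty subsets of $T^{2R}$, which has at most $\lambda^{2R}$ members. So \eqref{eq:simplex} has at most $\lambda^{3R}$ elements, and
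\[
\dim P<\lambda^{3R}.
\]
Define $F(x)=\sum_\gamma\varphi_\gamma(x)\{\gamma\}$.

\emph{The functions.} Let $\tau$ run through the simplices of the barycentric subdivision of $P$. The stabilizer $H_\tau$ is finite and fixes $\tau$ pointwise, so nested simplices have nested stabilizers. Let $t_\tau$ be the barycentric coordinate of the barycentre of $\tau$ in the second subdivision, and put $\chi_\tau=\min(1,\lambda^{3R}t_\tau)$. For each $q\in P$, the simplices with $\chi_\tau(q)>0$ are nested, and one of them has $\chi_\tau(q)=1$.

Every coset $H_\tau a$ has distance at most $2R$ from fewer than $\lambda^{2R}$ other such cosets. Greedy colouring thus gives a partition of $\Gamma$ into $H_\tau$-invariant sets $A_{\tau,j}$, $1\le j\le\lambda^{2R}$, such that
\begin{equation}\label{eq:colour}
a,a'\in A_{\tau,j},\quad d(a,a')\le2R\quad\Longrightarrow\quad[a]_{H_\tau}=[a']_{H_\tau}.
\end{equation}
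Choose these partitions for one $\tau$ in each orbit, and extend by $A_{\gamma\tau,j}=\gamma A_{\tau,j}$. For $0\le k<\lambda^{3R}$ and $1\le j\le\lambda^{2R}$, define
\[
\psi_{k,j}(q,x)=\sum_{\dim\tau=k}\chi_\tau(q)\sum_\gamma\varphi_\gamma(x)\,\big(R-d(\gamma,A_{\tau,j})\big)_+ .
\]
For each $q$, at most one $\tau$ contributes. These $N=\lambda^{5R}$ functions are invariant under the diagonal action and are continuous as maps $P\to C_b^\infty$. Since $\sum_\gamma d\varphi_\gamma=0$, their $g_0$-gradients are at most $\Lambda$.

Apply Proposition \ref{prop:stretch} to the functions $\psi_{k,j}(q,\cdot)/\Lambda$, in a fixed order, and multiply by $\Lambda$ again. For any $\varepsilon'>0$ we obtain continuous equivariant families $g_q$ and $w_{k,j}(q,\cdot)$ with
\[
S(g_q)\ge\kappa,\qquad|dw_{k,j}|_{g_q}\le\varepsilon',\qquad|w_{k,j}-\psi_{k,j}|\le R/4 ,
\]
the last by \eqref{eq:R}.

\emph{The maps.} Suppose that $\psi_{k,j}(q,x)>0$, and let $\tau$ be the contributing simplex. Then there are $\gamma$ with $\varphi_\gamma(x)>0$ and $a\in A_{\tau,j}$ with $d(\gamma,a)<R$. Any two such elements $a$ are within distance $2R$. By \eqref{eq:colour}, the vertex
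\[
v_{k,j}(q,x)=[a]_{H_\tau}
\]
is well defined. It is equivariant and locally constant on the open set $\{\psi_{k,j}>0\}$. Choose a smooth $\zeta\colon\R\to[0,1]$ which is $0$ below $R/3$ and $1$ above $R/2$, and put
\[
F_q(x)=\frac{\sum_{k,j}\zeta(w_{k,j}(q,x))\,v_{k,j}(q,x)}{\sum_{k,j}\zeta(w_{k,j}(q,x))} .
\]
The support of $\zeta(w_{k,j})$ lies in $\{\psi_{k,j}\ge R/12\}$, where $v_{k,j}$ is defined.

Fix $(q,x)$ and some $\gamma_0$ with $\varphi_{\gamma_0}(x)>0$. Take $\tau$ with $\chi_\tau(q)=1$, let $k=\dim\tau$, and take $j$ with $\gamma_0\in A_{\tau,j}$. Then $\psi_{k,j}(q,x)\ge R-1$, so $w_{k,j}(q,x)\ge R/2$. Hence the denominator is at least $1$.

All the elements $a$ above lie in $\gamma_0T^R$. So the vertices of $F_q(x)$ and of $F(x)$ belong to the set \eqref{eq:simplex} for $\gamma_0$ and the chain consisting of $\{1\}$ and the $H_\tau$ with $\chi_\tau(q)>0$. This shows that $F_q(x)\in P$ and proves the fourth property. The barycentric coordinates of $F_q$ have gradient at most $2N\varepsilon'\sup|\zeta'|$, which is at most $\varepsilon$ for small $\varepsilon'$.
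\end{proof}

\begin{lemma}\label{lem:Q}
There are a smooth manifold $Q$ without boundary, with a proper cocompact action of $\Gamma$, and equivariant maps $i\colon P\to Q$ and $\pi\colon Q\to P$.
\end{lemma}

\begin{proof}
This is a standard thickening. By L\"uck and Oliver \cite[Corollary 2.7]{LO}, there is a Hermitian $\Gamma$-vector bundle over $P$, of some rank $l$, on whose fibres the stabilizers act by multiples of their regular representations. Then $\Gamma$ acts freely on its unitary frame bundle $\mathrm{Fr}$, and $\mathrm{Fr}/\Gamma$ is a finite $U(l)$-CW complex. It is therefore an equivariant neighbourhood retract in a representation of $U(l)$ \cite{Ja}. Doubling a compact invariant smooth neighbourhood gives a closed $U(l)$-manifold that retracts equivariantly onto $\mathrm{Fr}/\Gamma$.

Let $\tilde Q$ be the pullback of the covering $\mathrm{Fr}\to\mathrm{Fr}/\Gamma$ along this retraction. There are $\Gamma\times U(l)$-maps $\mathrm{Fr}\to\tilde Q\to\mathrm{Fr}$. Hence $U(l)$ acts freely on $\tilde Q$, and $Q=\tilde Q/U(l)$ has the required properties.
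\end{proof}

We fix $P$, $Q$ and an invariant metric on $Q$; the number $\varepsilon$ is chosen last. For $q\in Q$ we write $g_q$ and $F_q$ in place of $g_{\pi(q)}$ and $F_{\pi(q)}$.

Let $\mathfrak H$ be the space of $L^2$-sections of the real $\Cl_n$-linear spinor bundle of $g_0$. It is canonically isometric to the corresponding space for $g_q$, compatibly with the actions of $C_0(X)$, $\Cl_n$ and $\Gamma$. So the Dirac operators $D_q$ of the metrics $g_q$ act on $\mathfrak H$. They form an equivariant family which is continuous in the norm of operators from the first Sobolev space to $\mathfrak H$.

\begin{lemma}\label{lem:comm}
The operators $D_q$ are invertible. Put $J_q=D_q|D_q|^{-1}$. For every compact subset $\mathcal K\subset C_0(P)$,
\[
\sup_{q\in Q,\ v\in\mathcal K}\big\|[J_q,v\circ F_q]\big\|\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a compactly supported smooth spinor. Expand $\int|\nabla\omega+\frac12df\otimes\omega|^2\ge0$ and integrate by parts, using the volume of $g_q$. This gives
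\[
\int|\nabla\omega|^2\ge\frac14\int(2\Delta f-|\nabla f|^2)|\omega|^2 .
\]
By the Lichnerowicz formula, $\|D_q\omega\|^2\ge\frac14\int S(g_q)|\omega|^2$. Hence $D_q^2\ge\kappa/4$.

From $J_q=\frac1\pi\int_\R(D_q-it)^{-1}dt$, a strong principal value on the complexification, we get
\[
\|[J_q,v\circ F_q]\|\le2\kappa^{-1/2}\sup|d(v\circ F_q)|_{g_q}.
\]
This is $O(\varepsilon)$, uniformly in $q$, if $v$ is a polynomial without constant term in the barycentric coordinates. Such polynomials are dense in $C_0(P)$ by the Stone--Weierstrass theorem. Since $\|J_q\|=1$, the lemma follows.
\end{proof}

We recall Kasparov's duality elements, with all $KK$-groups real. Let $\cC$ be the graded algebra of sections of the Clifford bundle of $Q$ that vanish at infinity. Fix $r_0>0$ smaller than the injectivity radius of $Q$. Let $\phi(y,q)\in[0,1]$ be a continuous function of $\dist(y,q)$ which equals $1$ on the diagonal and $0$ for $\dist(y,q)\ge r_0/2$. For $\dist(y,q)<r_0$, let $\xi(y,q)\in T_qQ$ be the vector pointing away from $y$ whose Clifford square is $\xi^2=1-\phi^4$.

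Consider the ideal of $C_0(Q)\otimes\cC$ that belongs to the open set $\{\dist(y,q)<r_0\}$. With the operator $\xi$, and with $C_0(Q)$ acting through the variable $y$, it defines an element
\[
\Theta\in KK^\Gamma\big(C_0(Q),C_0(Q)\otimes\cC\big).
\]
By \cite[Theorem 4.8]{Ka}, the Dirac element $d_Q\in KK^\Gamma(\cC,\R)$ satisfies $\Theta\otimes_{\cC}d_Q=1$. A homotopy along geodesics allows us to let $C_0(Q)$ act through the variable $q$ instead, and we do so.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Let $\alpha=(iF)_*[D_X]\in KK^\Gamma(C_0(Q),\Cl_n)$, where $[D_X]$ is the Dirac class. The image of $\alpha$ under $Q\to\Eub\Gamma$ is $[X]$. Commutativity of the exterior product gives
\[
\alpha=\big(\Theta\otimes_{C_0(Q)}\alpha\big)\otimes_{\cC}d_Q .
\]
So it suffices to prove that
\begin{equation}\label{eq:product}
\Theta\otimes_{C_0(Q)}\alpha=\big((iF)^*\Theta\big)\otimes_{C_0(X)\otimes\cC}\big([D_X]\otimes1_{\cC}\big)
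\end{equation}
is zero. We choose new representatives for both factors.

For the first factor, join $F$ linearly to $F_q$, using the fourth property in Proposition \ref{prop:family}. This homotopy is equivariant. It is proper in $x$, uniformly in $q$, because $F$ and $i$ are proper and $P$ is locally finite. So the first factor is represented by the ideal $E_1\subset C_0(X)\otimes\cC$ of the open set
\[
U=\{(x,q):\dist(iF_q(x),q)<r_0\},
\]
with the operator $\xi(iF_q(x),q)$. From now on $\xi$ and $\phi$ denote these pullbacks to $U$. We extend $\phi$ and $\phi\xi$ by zero to $X\times Q$.

For the second factor, the homotopy $(1-t)g_0+tg_q$ shows that $[D_X]\otimes1_\cC$ is represented by the family $D_q(1+D_q^2)^{-1/2}$ on $E_2=\mathfrak H\mathbin{\hat\otimes}\cC$. By Lemma \ref{lem:comm} we may change the normalizing function and use the family $J=(J_q)$ instead.

The product \eqref{eq:product} is then represented on $E=\overline{E_1E_2}\subset E_2$ by
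\[
\cT=\xi+\phi J\phi .
\]
This is the usual product formula; compare \cite[Proposition 18.10.1]{Bl}. To check it, note that $\cT$ is odd, self-adjoint and $\Gamma$-invariant, and that it commutes with $C_0(Q)$. With $\{\,,\}$ denoting the anticommutator, $J^2=1$ and $\xi^2=1-\phi^4$ give
\begin{equation}\label{eq:square}
\cT^2-1=\{\phi\xi,J\}\,\phi+[\phi,J]\,\phi\xi+\phi\,[J,\phi^2]\,J\phi .
\end{equation}
This becomes compact after multiplication by $C_0(Q)$, so $(E,\cT)$ is a Kasparov module. Let $\cT'$ be any Kasparov product of the two factors. After multiplication by $C_0(Q)$ and modulo compact operators, $\{\xi,\cT'\}\ge0$ by the positivity condition, and $\{\phi J\phi,\cT'\}=2\phi^2$ by the connection condition. Thus $\{\cT,\cT'\}\ge0$ in the same sense, and $\cT$ and $\cT'$ are operator homotopic.

It remains to estimate \eqref{eq:square}. By equivariance it is enough to do this for $q$ in a fixed compact subset of $Q$. For such $q$, the functions $\phi(i(\cdot),q)$ and $\phi(i(\cdot),q)^2$, and the components of $(\phi\xi)(i(\cdot),q)$ in orthonormal bases of $T_qQ$, lie in a compact subset of $C_0(P)$. This subset does not depend on $\varepsilon$. The operator $J_q$ anticommutes with constant vectors of $T_qQ$. Hence Lemma \ref{lem:comm} gives $\|\cT^2-1\|\le\frac12$ for small $\varepsilon$.

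Now $\cT$ is invertible, and it is operator homotopic to $\cT|\cT|^{-1}$. The latter is an invariant self-adjoint involution commuting with $C_0(Q)$, so it defines a degenerate module. Therefore \eqref{eq:product} vanishes.
\end{proof}

\section{Positive scalar curvature bordism}\label{sec:bordism}

We use the cycles introduced in \cite[Section 2]{XYZ}. A \emph{split manifold} is a proper spin $\Gamma$-manifold $Y=Y_-\cup_MY_+$ of dimension $n+1$, cut along an invariant hypersurface $M$, such that $\Gamma$ acts freely on $Y_-$ and $Y_+$ carries an invariant metric of positive scalar curvature. It defines classes
\[
y(Y)=[Y_-/\Gamma]\in R^{\spin}_{n+1}(B\Gamma),\qquad x(Y)=\partial y(Y)\in\Pos^{\spin}_n(B\Gamma).
\]
Like $[Y]$, they are additive under disjoint union and change sign when the spin structure is reversed.

\begin{lemma}\label{lem:split}
If $x(Y)=0$, then $[Y]$ lies in the image of $KO_{n+1}(B\Gamma)\to KO^\Gamma_{n+1}(\Eub\Gamma)$. If $y(Y)=0$, then $[Y]=0$.
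\end{lemma}

\begin{proof}
If $x(Y)=0$, then $M/\Gamma$ bounds a spin manifold $W$ over $B\Gamma$ with positive scalar curvature. Let $\tilde W$ be its $\Gamma$-covering. Cutting and pasting along $M$ gives
\[
[Y]=[\tilde W\cup_MY_+]+[Y_-\cup_M-\tilde W].
\]
The first summand vanishes by Theorem \ref{thm:vanish}. The second is the class of a free manifold, so it comes from $B\Gamma$. If $y(Y)=0$, we can choose $W$ so that this free manifold is null-bordant.
\end{proof}

To produce split manifolds we need two published results. Let $\gamma\in\Gamma$ have finite order, let $C=\langle\gamma\rangle$, and let $Z$ be the centralizer of $\gamma$. Characters identify $R(C)\otimes\C$ with the space of functions on $C$. Stably framed closed manifolds $L\to BZ$ span $H_*(Z;\C)$. For such an $L$ of dimension $j$ and a function $\chi$ on $C$, exterior product and induction along the multiplication map $Z\times C\to\Gamma$ give a class
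\[
\ind(L\times\chi)\in K_j^\Gamma(\Eub\Gamma)\otimes\C .
\]
By Shapiro's lemma, $H_j(\Gamma;\cF)$ is the sum of the groups $H_j(Z;\C)\otimes\delta_\gamma$ over the conjugacy classes of elements of finite order.

\begin{theorem}[L\"uck \cite{Lu}; see also Matthey \cite{Ma}]\label{thm:chern}
The rule $[L]\otimes\delta_\gamma\mapsto\ind(L\times\delta_\gamma)$ defines an isomorphism
\[
\Psi\colon\bigoplus_{j\equiv n+1\ (2)}H_j(\Gamma;\cF)\longrightarrow K^\Gamma_{n+1}(\Eub\Gamma)\otimes\C .
\]
It maps the summand of $\gamma=1$ onto the image of $K_{n+1}(B\Gamma)\otimes\C$.
\end{theorem}

\begin{theorem}[{Xie, Yu and Zeidler \cite[Theorem 3.2]{XYZ}}]\label{thm:cyclic}
Let $C$ be a non-trivial finite cyclic group, $k\ge1$ and $l\in\{0,1\}$. Then $KO^C_{2l}(\mathrm{pt})\otimes\mathbb Q$ is spanned by the equivariant indices of closed spin $C$-manifolds of dimension $4k+2l$ on which the action is free outside an invariant submanifold of codimension $4$.
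\end{theorem}

After complexification, these indices span the functions $\chi$ on $C$ that satisfy $\chi(c^{-1})=(-1)^l\chi(c)$; see \cite[Section 2]{BZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal V\subset K^\Gamma_{n+1}(\Eub\Gamma)\otimes\C$ be the span of the classes of all split manifolds. Fix $\gamma\ne1$ of finite order, $k\ge1$ and $l\in\{0,1\}$. Let $V$ be a $C$-manifold of dimension $4k+2l$ as in Theorem \ref{thm:cyclic}. Let $L\to BZ$ be a stably framed closed manifold of dimension $j=n+1-4k-2l$, with $Z$-covering $\tilde L$. The kernel of $Z\times C\to\Gamma$ acts freely on $\tilde L$, so
\[
Y=\Gamma\times_{Z\times C}(\tilde L\times V)
\]
is a proper spin $\Gamma$-manifold. Its class is $\ind(L\times\chi_V)$, where $\chi_V$ is the equivariant index of $V$.

The action on $Y$ is free outside an invariant submanifold of codimension $4$. Let $Y_+$ be an invariant tubular neighbourhood of this submanifold. An invariant connection metric with sufficiently small torpedo fibres has positive scalar curvature on $Y_+$ by O'Neill's formula, and it is a product near the boundary. Thus $Y$ is split.

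The elements $\gamma$ and $\gamma^{-1}$ have the same $Z$ and $C$. Taking linear combinations over $V$, we therefore find that $\mathcal V$ contains
\[
\ind\big(L\times(\delta_\gamma+(-1)^l\delta_{\gamma^{-1}})\big)=\Psi\big([L]\otimes(\delta_\gamma+(-1)^l\delta_{\gamma^{-1}})\big).
\]
As $\gamma$ and $L$ vary, the arguments of $\Psi$ span $H_j(\Gamma;\cF^+)$ for $l=0$ and $H_j(\Gamma;\cF^-)$ for $l=1$. By Theorem \ref{thm:chern}, the dimension of $\mathcal V$ modulo the image of $K_{n+1}(B\Gamma)\otimes\C$ is at least $h_n(\Gamma)$.

Choose $h_n(\Gamma)$ split manifolds $Y_i$ whose classes are linearly independent modulo this image. Apply Lemma \ref{lem:split} to disjoint unions of copies of the $\pm Y_i$. It shows that the classes $x(Y_i)$ satisfy no non-trivial integral relation. This proves the first statement.

For the second statement, also allow $\gamma=1$, with $V$ a product of $k$ Kummer surfaces and $Y_+$ empty. Then $\mathcal V$ contains $\Psi(H_{n+1-4k}(\Gamma;\C))$ as well. By Lemma \ref{lem:split}, split manifolds with linearly independent classes in $\mathcal V$ give linearly independent elements $y(Y_i)$.

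Finally, let $\Gamma$ be finitely presented and $n\ge4$. As in \cite{KRS,PSZ}, we improve a representative by surgery. Finitely many spin surgeries on $0$-spheres make it connected and make the map on $\pi_1$ surjective. The kernel of that map is then finitely normally generated, and finitely many spin surgeries on circles remove it. All these surgeries have codimension at least $3$. So the metric extends over their traces with positive scalar curvature \cite{GL,Ga}, and the class in $\Pos^{\spin}_n(B\Gamma)$ does not change.
\end{proof}

\begin{remark}
Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge5$ with fundamental group $\Gamma$ and positive scalar curvature. For every $x$ in the image of $\partial$, the class $[M,g]+x$ is represented by a metric on $M$ itself; see \cite[Section 3]{PSZ}. The bordism classes of metrics of positive scalar curvature on $M$ therefore contain a coset of a free abelian group of rank $h_n(\Gamma)$, whatever $\Gamma$ is.
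\end{remark}

\begin{remark}
Suppose that the Baum--Connes assembly map of $\Gamma$ is a rational isomorphism and that $\Gamma$ has rational homological dimension at most $n-2$. Then $h_n(\Gamma)$ is the rank of the whole analytic structure group (compare \cite[Section 1]{XYZ}), so the higher $\rho$-invariant cannot give a better bound. We do not prove any upper bound for the groups in \eqref{eq:stolz}. In particular, we do not decide whether the image of $\partial$ in $\Pos^{\spin}_{4k+2}(B(G\times\Z))$ is finite when $G$ is finite and $r_-(G)=0$.
\end{remark}

\end{document}
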